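\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}

\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Ktop}{\mathrm{K}_0^{\mathrm{top}}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cA}{\mathcal{A}}
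\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The integral Hodge criterion for CY2 categories]{A short proof of the integral Hodge criterion for two-dimensional Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Perry proved that an integral Hodge class on a two-dimensional Calabi--Yau category is algebraic if it stays Hodge along a deformation to a twisted K3 or abelian surface and its square is not too negative. We give a short proof which uses neither moduli spaces nor stability, and which removes the hypothesis on the square. A signature count reduces the problem to sheaves that can be built by elementary modifications, and a Chern--Weil computation deforms them.
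\end{abstract}

\maketitle

\section{Introduction}
\label{section-introduction}

The integral Hodge conjecture asks whether the integral Hodge classes on a smooth proper complex variety $X$ all come from algebraic cycles. The answer is negative in general, so one looks for geometric conditions that make it positive. Perry \cite{Per22} extended the question to admissible subcategories of $\Dperf(X)$ and found such a condition for two-dimensional Calabi--Yau (CY2) categories. From it he obtained the conjecture in degree $2$ for Gushel--Mukai fourfolds, and a new proof for cubic fourfolds. The purpose of this paper is to prove Perry's criterion, in a stronger form, by classical means.

\subsection{The criterion}
An admissible subcategory $\cC \subset \Dperf(X)$ is a \emph{CY2 category} if its Serre functor is $[2]$ and its zeroth Hochschild cohomology is $\bC$. Its topological K-theory underlies a weight $2$ Hodge structure $\tH(\cC,\bZ)$, on which minus the Euler form defines the Mukai pairing $(-,-)$. We write $\Hdg(\cC,\bZ)$ for the group of integral Hodge classes, and call a class \emph{algebraic} if it comes from $\rK_0(\cC)$. The integral Hodge conjecture for $\cC$ asserts that all of $\Hdg(\cC,\bZ)$ is algebraic.

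A \emph{CY2 category over a variety $S$} is an $S$-linear admissible subcategory $\cD \subset \Dperf(X)$, with $X \to S$ smooth and proper, all of whose fibers $\cD_s$ are CY2 categories. The groups $\tH(\cD_s,\bZ)$ then form a local system $\tH(\cD/S,\bZ)$.

\begin{theorem}
\label{theorem-IHC}
Let $v \in \Hdg(\cC,\bZ)$ be a Hodge class on a CY2 category $\cC$ over $\bC$. Suppose given a complex variety $S$, a CY2 category $\cD$ over $S$, and points $0,1 \in S(\bC)$ with the following properties:
\begin{enumerate}
\item The fiber $\cD_0$ is equivalent to $\cC$.
\item The fiber $\cD_1$ is equivalent to $\Dperf(T,\alpha)$, for a K3 or abelian surface $T$ and $\alpha \in \Br(T)$.
\item The class $v$ is the value at $0$ of a section of $\tH(\cD/S,\bZ)$.
\end{enumerate}
Then $v$ is algebraic. Consequently, $\cC$ satisfies the integral Hodge conjecture as soon as such classes generate $\Hdg(\cC,\bZ)$ modulo algebraic classes.
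\end{theorem}

This is \cite[Theorem 1.1]{Per22}, except that there one also assumes $(v,v) \geq -2$ if $T$ is a K3 surface and $(v,v) \geq 0$ if $T$ is abelian.

\subsection{Simple objects and their deformations}
An object $E$ is \emph{simple} if $\Hom(E,E) = \bC$. Theorem~\ref{theorem-IHC} results from two statements. The first supplies simple objects.

\begin{theorem}
\label{theorem-generation}
Let $\cD$ be a CY2 category over a smooth complex curve $S$, with a fiber $\cD_1 \simeq \Dperf(T,\alpha)$ as above. After replacing $S$ by a connected finite \'etale cover, the group of monodromy invariant classes in $\Hdg(\cD_1,\bZ)$ is generated by classes of simple $\alpha$-twisted sheaves.
\end{theorem}

The idea is as follows. Comparing the Mukai pairing with a polarization shows that, after a finite cover, the invariant Hodge classes contain a positive definite plane. Such a plane contains a nonzero class $\lambda$ of rank zero. Adding multiples of $\lambda$ to a class of positive rank fixes the rank and sends the discriminant to infinity, and in that range simple sheaves can be written down directly.

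The second statement moves simple objects to the other fibers. It is \cite[Theorem 1.3]{Per22}, without the assumption $\Ext^{<0}(E,E) = 0$ made there.

\begin{theorem}
\label{theorem-VHC}
Let $\cD$ be a CY2 category over a complex variety $S$. If one value of a section $\varphi$ of $\tH(\cD/S,\bZ)$ is the class of a simple object, then all values of $\varphi$ are algebraic.
\end{theorem}

To prove it we deform the object along a formal arc, as a complex on the ambient variety. The obstruction at each order is a component of the curvature of a superconnection, and the Chern--Weil formula shows that its class vanishes. We return to the subcategory only at the very end, by projecting onto it.

\subsection{Earlier work}
The proof in \cite{Per22} has two substantial ingredients. One is the nonemptiness of moduli spaces of Bridgeland stable objects on twisted K3 and abelian surfaces \cite{Yos01, Yos06, BM14, BL17}, which accounts for the bound on $(v,v)$. The other is the smoothness of the relative moduli space of simple objects \cite[Theorem 1.4]{Per22}. This generalizes a theorem of Mukai \cite{Muk84}, and is proved using the action of Hochschild cohomology on Hochschild homology in families, noncommutative Hodge-to-de Rham degeneration, and the $T^1$-lifting theorem. Perry \cite{Per26} has since derived a more general smoothness theorem from Pridham's work \cite{Pri24} in derived deformation theory. We use neither ingredient, and we do not reprove either. The only existence result we import is de Jong's period-index theorem, and only when $\alpha \neq 0$; see Remark~\ref{remark-period-index}.

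To our knowledge, the positive plane (Lemma~\ref{lemma-plane}), the use of a rank zero class in it (Proposition~\ref{proposition-generation}), and the removal of the bound are new. Several other ideas are borrowed. Adding multiples of a positive class appears in \cite[Proposition 8.2]{Per22}, where the class comes from the geometry of cubic or Gushel--Mukai fourfolds. Removing endomorphisms by elementary modifications is a standard device on surfaces; compare \cite{dJ04}. Lemma~\ref{lemma-semiregular} is a version of \cite[Lemma 7.4(3)]{Per22} and rests on the same duality. The final specialization argument is the usual one, as in \cite{Blo72} and \cite[Proposition 8.1]{Per22}.

The statement of Proposition~\ref{proposition-lifting} is also known: it is the one-parameter case of the semiregularity theorem \cite{Blo72, BF03, Pri24}. We prove it directly, using Quillen's superconnections \cite{Qui85} and Block's description of complexes by flat $\dbar$-superconnections \cite{Blo10}. The closest arguments are those of Bandiera, Lepri, and Manetti \cite{LM21, BLM23}, who use curvature and Chern--Simons forms to lift the semiregularity map on a fixed variety to an $L_\infty$ morphism. Here the variety moves, but a single congruence for the Chern form is enough.

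\subsection{Organization of the paper}
The positive plane is found in \S\ref{section-hodge}, simple sheaves are constructed in \S\ref{section-sheaves}, and simple objects are deformed in \S\ref{section-deformations}. The three theorems above are proved in \S\ref{section-proofs}.

\subsection{Conventions}
We work over $\bC$. Varieties, including curves, are integral and separated. As in \cite{Per22}, categories, functors, and natural transformations are taken in the enhanced $\bC$-linear sense, and functors between derived categories are derived. Brackets denote graded commutators.

\section{Hodge theory of CY2 categories}
\label{section-hodge}

In this section we recall the objects that occur in Theorem~\ref{theorem-IHC}, and then find the positive plane.

\subsection{The Mukai local system}
Let $f \colon X \to S$ be smooth and proper. The topological K-groups of the fibers form a local system $\Ktop(X/S)$, and every perfect complex on $X$ defines a section of it. The Chern character identifies $\Ktop(X/S) \otimes \bQ$ with the variation of Hodge structures $\bigoplus_p \rR^{2p}f_*\bQ(p)$. For a CY2 category $\cD \subset \Dperf(X)$ over $S$, the variation $\tH(\cD/S,\bZ)$ is, up to a Tate twist, the direct summand of $\Ktop(X/S)$ cut out by the projection functor onto $\cD$. It is compatible with base change, and its Mukai pairing is flat. This construction \cite[\S5.1 and \S6.1]{Per22}, which is needed to state the theorem, is all that we take from \cite{Per22}.

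Any two points of a variety lie in the image of a smooth affine curve, so we will always be able to take $S$ to be such a curve. We then have the following classical facts.

\begin{enumerate}[label=(H\arabic*)]
\item \label{H-degeneration}
The sheaves $\rR^qf_*\Omega^p_{X/S}$ are locally free and commute with base change, and the Hodge-to-de Rham spectral sequence degenerates \cite[Th\'eor\`eme 5.5]{Del68}. Hence $\cQ^p = \rR^{2p}f_*\Omega^{<p}_{X/S}$ is a vector bundle that commutes with base change. Its fibers are $\rH^{2p}(X_s,\bC)/F^p$.
\item \label{H-fixed}
A section of $\rR^{2p}f_*\bQ$ that is a Hodge class at one point is a Hodge class at every point \cite[\S4.1]{Del71}.
\item \label{H-polarizable}
The variation $\rR^{2p}f_*\bQ$ is polarizable.
\end{enumerate}

Fact \ref{H-polarizable} is usually stated for projective $f$. In general, Chow's lemma and resolution of singularities embed the variation, over a dense open subset of $S$, in that of a smooth projective family. The resulting polarization extends to a flat form over all of $S$. The extension is nondegenerate, so by continuity it is a polarization everywhere.

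\subsection{Twisted surfaces}
\label{section-twisted}
Let $T$ be a projective K3 or abelian surface and let $\alpha \in \Br(T)$. Write elements of $\rH^{\ev}(T,\bQ)$ as triples $(r,c,s)$, and call $r$ the rank. We equip this space with the pairing
\begin{equation*}
\bigl((r,c,s),(r',c',s')\bigr) = c \cdot c' - rs' - r's
\end{equation*}
and with the weight $2$ Hodge structure that is the usual one on $\rH^2$ and has type $(1,1)$ on $\rH^0 \oplus \rH^4$. Choose a B-field $B \in \rH^2(T,\bQ)$ for $\alpha$, that is, a preimage of $\alpha$ under the exponential map. The standard description of the twisted Mukai lattice (\cite[\S\S1--2]{HS05}, \cite[Theorem 4.10]{Hot22}) is a Hodge isometry
\begin{equation*}
\tH(\Dperf(T,\alpha),\bZ) \cong e^B \cdot \rH^{\ev}(T,\bZ) \subset \rH^{\ev}(T,\bQ).
\end{equation*}
We write $\Hdg(T,\alpha)$ for the group of Hodge classes in this lattice.

The class of a twisted sheaf $F$ is its Mukai vector $v(F)$, whose first entry is the rank of $F$. Tensoring with a line bundle $L$ multiplies $v(F)$ by $e^{L}$, and this operation is an isometry of the lattice. A twisted line bundle on a smooth curve $C \subset T$ has class $(0,[C],*)$, and a sheaf of length one has class $\pt = (0,0,1)$. By the Lefschetz $(1,1)$ theorem, a rank zero element of $\Hdg(T,\alpha)$ has the form $(0,c,*)$ with $c \in \NS(T)$. If $c = 0$, it is an integer multiple of $\pt$.

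\subsection{A positive plane}

\begin{lemma}
\label{lemma-plane}
Let $\cD$ be a CY2 category over a smooth curve $S$, with $\cD_1 \simeq \Dperf(T,\alpha)$. Then $\Hdg(T,\alpha)$ contains a positive definite sublattice of rank $2$ that is fixed pointwise by a subgroup of finite index in $\Gamma = \pi_1(S^{\an},1)$.
\end{lemma}

\begin{proof}
Let $M = \tH(\cD_1,\bZ) \otimes \bQ = \rH^{\ev}(T,\bQ)$. Write $M_{\bR} = P \oplus W$, where $P$ and $W$ are the spaces of real classes of type $(2,0)+(0,2)$ and of type $(1,1)$. The space of rational Hodge classes is
\begin{equation*}
A = M \cap W = \rH^0(T,\bQ) \oplus \NS(T)_{\bQ} \oplus \rH^4(T,\bQ).
\end{equation*}
The Mukai pairing is positive definite on $P$. By the Hodge index theorem, it has exactly two positive directions on $W$, and also exactly two on $A_{\bR}$.

By \ref{H-polarizable} there is a $\Gamma$-invariant polarization $\psi$ of $M$. We choose its sign so that it is positive definite on $P$ and negative definite on $W$. Define $g \in \End_{\bQ}(M)$ by $(x,y) = \psi(gx,y)$. Then $g$ is self-adjoint for $\psi$ and commutes with $\Gamma$. Since $P$ and $W$ are orthogonal for both forms, $g$ preserves $P$ and $W$, and hence $A$.

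As $\psi$ is definite on each of $P$, $W$, and $A_{\bR}$, the operator $g$ is diagonalizable on each. Comparing the signs of the two forms, we see that it has no negative eigenvalue on $P$, two on $W$, and two on $A_{\bR}$, counted with multiplicity. Thus the sum $\Pi \subset M_{\bR}$ of the negative eigenspaces of $g$ is a plane contained in $A_{\bR}$. It is $\Gamma$-stable, and the Mukai pairing is positive definite on it.

Now let $N = \bigcap_{\gamma \in \Gamma} \gamma A$. This is a $\Gamma$-stable rational subspace of $A$, and $N_{\bR} = \bigcap_\gamma \gamma A_{\bR}$ contains $\Pi$. Positive definiteness is an open condition, so $N$ contains a positive definite rational plane. Finally, $\Gamma$ acts on $N$ through a finite group, because it preserves a lattice in $N$ and the definite form $\psi|_N$.
\end{proof}

\section{Simple sheaves on twisted surfaces}
\label{section-sheaves}

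In this section $(T,\alpha)$ is a fixed twisted surface as in \S\ref{section-twisted}. We use de Jong's theorem \cite{dJ04} that the period of a Brauer class on the function field of a complex surface equals its index. It gives an $\alpha$-twisted sheaf at the generic point of $T$ whose rank is the order of $\alpha$. The double dual of a coherent extension is an $\alpha$-twisted vector bundle on $T$ of that rank.

\begin{remark}
\label{remark-period-index}
For $\alpha = 0$ this bundle can be taken to be $\cO_T$. In general, its existence is a special case of the nonemptiness theorem used in \cite{Per22}: it prescribes one value of the rank, and nothing about Chern classes or stability. It is also a necessary condition for Theorem~\ref{theorem-IHC} when $S$ is a point; compare \cite[\S1.6]{Hot22}.
\end{remark}

\begin{lemma}
\label{lemma-simple}
Let $u \in \Hdg(T,\alpha)$ have rank $r > 0$. Then $u - k \cdot \pt$ is the class of a simple twisted sheaf for all sufficiently large integers $k$.
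\end{lemma}

\begin{proof}
We first realize $u$ modulo $\bZ \cdot \pt$. The component of $u$ in $\rH^2$ is of type $(1,1)$ and lies in $rB + \rH^2(T,\bZ)$, so $r\alpha = 0$. Hence there is a twisted vector bundle $G$ of rank $r$, and $u - v(G) = (0,c,*)$ for some $c \in \NS(T)$. Choose a divisor $h$ so ample that $rh - c$ is the class of a smooth curve $C$. By Tsen's theorem $\alpha|_C = 0$, so $G(h)|_C$ has a twisted line bundle $Q$ as a quotient. The kernel of $G(h) \to Q$ is torsion free, and its class lies in $u + \bZ \cdot \pt$.

Now let $F$ be any torsion free twisted sheaf of rank $r$. Given a point $x$ at which $F$ is locally free and a hyperplane $K$ in the fiber $F(x)$, set
\begin{equation*}
F' = \ker\bigl(F \to F(x)/K\bigr).
\end{equation*}
Then $F'$ is torsion free of class $v(F) - \pt$. It agrees with $F$ away from $x$, and near $x$ its double dual is $F$. So $\End(F')$ is the subalgebra of $\End(F)$ consisting of the endomorphisms whose value at $x$ preserves $K$.

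If $\phi \in \End(F)$ is not a scalar, then $\phi(x)$ is not a scalar for some such $x$. Indeed, otherwise $\phi$ would be given by a regular function on the complement of a finite subset of $T$, and such a function is constant. Choosing $K$ not preserved by $\phi(x)$, we get $\dim \End(F') < \dim \End(F)$. After finitely many modifications the sheaf is therefore simple, and it stays simple under all further ones.
\end{proof}

\begin{proposition}
\label{proposition-generation}
Let $\Lambda \subset \Hdg(T,\alpha)$ be a subgroup containing a positive definite sublattice of rank $2$. Then $\Lambda$ is generated by classes of simple twisted sheaves.
\end{proposition}

\begin{proof}
Since $(0,c,s)$ has square $c^2$, the Hodge index theorem shows that the rank function does not vanish on a positive definite plane. So the given sublattice contains a class $\mu$ of positive rank. It also contains a nonzero class $\lambda = (0,L,*)$ of rank zero, and $(\lambda,\lambda) > 0$.

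Let $u \in \Lambda$ have rank $r > 0$. For $m \in \bZ$, the class $e^{-mL}(u + rm\lambda)$ has the same components as $u$ in $\rH^0$ and $\rH^2$. Thus
\begin{equation*}
u + rm\lambda = e^{mL}(u - k_m \cdot \pt)
\end{equation*}
for an integer $k_m$. Taking squares of both sides gives
\begin{equation*}
k_m = m\,(u,\lambda) + \tfrac{1}{2}\, r m^2\, (\lambda,\lambda),
\end{equation*}
which tends to $+\infty$ with $m$. Tensoring with a line bundle preserves simplicity, so by Lemma~\ref{lemma-simple} the element $u + rm\lambda$ of $\Lambda$ is the class of a simple sheaf for all $m \gg 0$. Therefore
\begin{equation*}
u = 2(u + rm\lambda) - (u + 2rm\lambda)
\end{equation*}
is an integral combination of such elements. An arbitrary $w \in \Lambda$ is a difference $(w + j\mu) - j\mu$ of two elements of positive rank, for $j \gg 0$.
\end{proof}

\section{Deformations of simple objects}
\label{section-deformations}

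In this section we extend a simple object along a formal arc. For a perfect complex $E$ on a smooth proper scheme $Y$, let $\At(E) \in \Ext^1(E, E \otimes \Omega^1_Y)$ be its Atiyah class, and define
\begin{equation*}
\sigma_q \colon \Ext^2(E,E) \to \rH^{q+2}(Y,\Omega^q_Y), \qquad \sigma_q(\xi) = \tr\bigl(\At(E)^q \circ \xi\bigr).
\end{equation*}
Following \cite{BF}, we say $E$ is \emph{semiregular} if the map $(\sigma_q)_{q \geq 0}$ is injective.

\subsection{Semiregularity}
We need two standard facts about the diagonal $\Delta \colon Y \to Y \times Y$. First, the category of endofunctors of $\Dperf(Y)$ is equivalent to the category $\Dperf(Y \times Y)$ of kernels \cite[Theorem 8.15]{Toe07}. Second, the powers $\At^q \colon \Delta_*\cO_Y \to \Delta_*\Omega^q_Y[q]$ of the universal Atiyah class are together adjoint to an isomorphism
\begin{equation}
\label{equation-HKR}
\Delta^*\Delta_*\cO_Y \xrightarrow{\ \sim\ } \bigoplus_q \Omega^q_Y[q].
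\end{equation}
This is the Hochschild--Kostant--Rosenberg theorem, in the form given in \cite[\S4]{Cal05}. It is a local statement on $Y$.

\begin{lemma}
\label{lemma-semiregular}
Let $\cC \subset \Dperf(Y)$ be a CY2 category. Every simple object $E \in \cC$ is semiregular as a complex on $Y$.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $\cC$, with left and right adjoints $i^*$ and $i^!$. Let $\rS = - \otimes \omega_Y[d]$ be the Serre functor of $Y$, where $d$ is the (locally constant) dimension. For $F \in \cC$ and $G \in \Dperf(Y)$, Serre duality on $Y$ and in $\cC$ gives
\begin{equation*}
\RHom(F, i^!\rS G) \simeq \RHom(G, iF)^{\vee} \simeq \RHom(i^*G, F)^{\vee} \simeq \RHom(F, i^*G[2]).
\end{equation*}
So $i^* \simeq i^!\rS[-2]$, and the unit and counit define a natural transformation
\begin{equation*}
\theta \colon \id \to i\,i^* \simeq i\,i^!\rS[-2] \to \rS[-2].
\end{equation*}
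On $E$, the first arrow is an isomorphism, and the last is adjoint to the identity of a nonzero object. Hence $\theta_E \neq 0$.

The transformation $\theta$ comes from a morphism of kernels $\Delta_*\cO_Y \to \Delta_*\omega_Y[d-2]$. By adjunction and \eqref{equation-HKR}, this morphism equals $\sum_q \Delta_*(\eta_q) \circ \At^q$ for some $\eta_q \colon \Omega^q_Y[q] \to \omega_Y[d-2]$. Consequently, for $\xi \in \Ext^2(E,E)$,
\begin{equation*}
\int_Y \tr(\theta_E \circ \xi) = \sum_q \pm \int_Y \eta_q\bigl(\sigma_q(\xi)\bigr).
\end{equation*}
The left side is the Serre pairing with $\theta_E$, so it is not identically zero. Thus some $\sigma_q$ is nonzero. It is then injective, because $\Ext^2(E,E) \cong \Hom(E,E)^{\vee}$ is one-dimensional.
\end{proof}

\subsection{Lifting along an arc}

\begin{proposition}
\label{proposition-lifting}
Let $X \to S$ be a smooth proper morphism to a smooth curve. Let $t$ be a local parameter at a point of $S$, and let $Y$ be the fiber over that point. Suppose that $E \in \Dperf(Y)$ is semiregular, and that the parallel transport of $\ch(E)$ is a Hodge class on all nearby fibers. Then $E$ is the restriction of a perfect complex on $X \times_S \Spec \bC[[t]]$.
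\end{proposition}

\begin{proof}
Set $R_n = \bC[t]/(t^{n+1})$ and $X_n = X \times_S \Spec R_n$.

\step{1}{Differential forms on $X_n$}
Over a small disc with coordinate $t$, fix a $C^\infty$ trivialization of the family. Let $\cA_n^{p,q}$ be the sheaf of smooth fiberwise $(p,q)$-forms on the total space, modulo the ideal $(\bar{t}, t^{n+1})$. It is a sheaf on $Y^{\an}$. The fiberwise operators $\partial$ and $\dbar$ are linear over functions on the disc, so they act on $\cA_n = \bigoplus \cA_n^{p,q}$. Taylor's theorem describes this algebra in two ways. In the $C^\infty$ trivialization, $(\cA_n, d)$ is the smooth de Rham complex of $Y$ tensored with $R_n$. In local holomorphic coordinates $(z,t)$, the bicomplex $(\cA_n,\partial,\dbar)$ is the Dolbeault bicomplex in the variables $z$ tensored with $R_n$.

By the first description, $\rH^*(\cA_n) = \rH^*(Y,\bC) \otimes R_n$. By the second, $\cA_n^{p,\bullet}$ is a resolution of $\Omega^p_{X_n^{\an}/R_n}$ by fine $R_n$-flat sheaves. Write $F^p = \cA_n^{\geq p, \bullet}$ for the forms of holomorphic degree at least $p$. Then $\cA_n/F^p$ resolves $\Omega^{<p}_{X_n^{\an}/R_n}$, so \ref{H-degeneration} and GAGA identify $\rH^{2p}(\cA_n/F^p)$ with the free $R_n$-module $\cQ^p \otimes R_n$. This has two consequences.
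\begin{enumerate}[label=(\alph*)]
\item \label{fact-hodge}
The class $\ch_p(E) \otimes 1$ maps to zero in $\rH^{2p}(\cA_n/F^p)$. Indeed, its image is the restriction of the section of $\cQ^p$ defined by parallel transport of $\ch_p(E)$, and by hypothesis that section vanishes at every point of the disc.
\item \label{fact-injective}
The map $\rH^{p+1}(Y,\Omega_Y^{p-1}) \to \rH^{2p}(\cA_n/F^p)$, $[\omega] \mapsto [t^n\omega]$, is injective. Indeed, it is the inclusion of $F^{p-1}/F^p$ in $\rH^{2p}(Y,\bC)/F^p = \cQ^p \otimes R_0$, followed by the injection $t^n \colon \cQ^p \otimes R_0 \to \cQ^p \otimes R_n$.
\end{enumerate}

\step{2}{The obstruction}
As $Y$ is smooth and separated, $E$ is represented by a bounded complex $(V,\delta)$ of vector bundles \cite[II.2.2]{SGA6}. Regard $V$ as a graded $C^\infty$ bundle, and extend it over the disc using the trivialization. A \emph{$\dbar$-superconnection of level $n$} is an operator $D$ of total degree one on $\cA_n^{0,\bullet}(V)$ such that
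\begin{equation*}
D(\omega e) = \dbar\omega \cdot e + (-1)^{\deg \omega}\, \omega \cdot De
\end{equation*}
for all forms $\omega$ and sections $e$. It is \emph{flat} if $D^2 = 0$. Superconnections exist by a partition of unity, and they form an affine space under the degree one global sections of $\cA_n^{0,\bullet}(\End V)$. In particular, each one of level $n-1$ lifts to level $n$.

At level $0$ we have the flat superconnection $D_0 = \dbar + \delta$. The global sections of $\cA_0^{0,\bullet}(\End V)$, with differential $[D_0,-]$, compute $\Ext^*(E,E)$. Let $n \geq 1$, and suppose $D_0$ has been lifted to a flat $D_{n-1}$. Choose any lift $D$ of $D_{n-1}$ to level $n$. Then
\begin{equation*}
D^2 = t^n \xi
\end{equation*}
for a degree two section $\xi$ of $\cA_0^{0,\bullet}(\End V)$. The identity $[D,D^2] = 0$ gives $[D_0,\xi] = 0$, so $\xi$ has a class $[\xi] \in \Ext^2(E,E)$. If $\xi = [D_0,\zeta]$, then $D_n = D - t^n\zeta$ is a flat lift of $D_{n-1}$.

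\step{3}{The class $[\xi]$ vanishes}
Extend $D$ to $\cA_n(V)$ by the Leibniz rule for $\dbar$. Choose a connection on each graded piece of $V$, and let $\nabla$ be the operator on $\cA_n(V)$ given by their $(1,0)$-parts. Then $D + \nabla$ satisfies the Leibniz rule for $d$, that is, it is a superconnection in the sense of \cite{Qui85}. Its curvature is
\begin{equation*}
\Theta = (D+\nabla)^2 = t^n\xi + [D,\nabla] + \nabla^2 .
\end{equation*}
The three terms have holomorphic degrees $0$, $1$, and $2$. The reduction $a$ of $[D,\nabla]$ modulo $t$ is, up to sign, the Dolbeault representative of $\At(E)$ \cite[\S2]{LM21}.

Fix $p \geq 1$ and expand $\Theta^p$. A monomial with no factor $t^n\xi$ has holomorphic degree at least $p$. One with two or more such factors is zero. One with exactly one such factor has holomorphic degree at least $p$, unless all its other factors are $[D,\nabla]$. Taking supertraces, we obtain
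\begin{equation}
\label{equation-congruence}
\str(\Theta^p) \equiv p\, t^n \str(a^{p-1}\xi) \pmod{F^p}.
\end{equation}

The form $\str(\Theta^p)$ is closed, and its class in $\rH^{2p}(\cA_n)$ is independent of the superconnection. This is the usual Chern--Weil argument, which is unaffected by the coefficients $R_n$: closedness follows from the Bianchi identity, and if $\Theta_\tau$ is the curvature of $D + \nabla + \tau\beta$ for a degree one $\End V$-valued form $\beta$, then
\begin{equation*}
\tfrac{d}{d\tau} \str(\Theta_\tau^p) = p \, d\str(\beta\,\Theta_\tau^{p-1}).
\end{equation*}
Comparing with an ordinary connection on $V$ that does not depend on $t$, we find that this class is a constant multiple of $\ch_p(E) \otimes 1$.

By \ref{fact-hodge}, the left side of \eqref{equation-congruence} therefore has zero class in $\rH^{2p}(\cA_n/F^p)$. The form $\str(a^{p-1}\xi)$ represents $\pm\sigma_{p-1}([\xi])$, so $\sigma_{p-1}([\xi]) = 0$ by \ref{fact-injective}. This holds for all $p \geq 1$, and $E$ is semiregular, so $[\xi] = 0$. By induction we obtain compatible flat superconnections $D_n$ for all $n$.

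\step{4}{Algebraization}
Let $\cE_n = (\cA_n^{0,\bullet}(V), D_n)$. This is a bounded complex of $\cO_{X_n^{\an}}$-modules with $R_n$-flat terms, so its derived restriction to $X_{n-1}^{\an}$ is $\cE_{n-1}$. Moreover $\cE_0 \simeq E^{\an}$ by the Dolbeault lemma. The $t$-adic filtration of $\cE_n$ has graded pieces $\cE_0$, so $\cE_n$ has coherent cohomology.

For a proper scheme, analytification is an equivalence on bounded derived categories with coherent cohomology (GAGA; see \cite{Hal23}). Hence the $\cE_n$ come from bounded coherent complexes $E_n$ on $X_n$, with $E_n|_{X_{n-1}} \simeq E_{n-1}$ and $E_0 \simeq E$. Each $E_n$ is perfect, since its restriction to $Y$ is. By Grothendieck's existence theorem for complexes \cite[Proposition 3.6.1]{Lie06}, such a system is induced by a perfect complex on the smooth proper $\bC[[t]]$-scheme $X \times_S \Spec \bC[[t]]$.
\end{proof}

\section{Proofs of the main results}
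\label{section-proofs}

In this section we assemble the three theorems stated in \S\ref{section-introduction}.

\begin{proof}[Proof of Theorem~\ref{theorem-generation}]
Pass to the cover given by the subgroup of finite index in Lemma~\ref{lemma-plane}. The group of invariant Hodge classes then contains a positive definite sublattice of rank $2$, so Proposition~\ref{proposition-generation} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-VHC}]
Write $\cD \subset \Dperf(X)$. Let $1 \in S(\bC)$ be a point where $\varphi_1$ is the class of a simple object $E$, and let $s \in S(\bC)$ be arbitrary. After base change we may assume that $S$ is a smooth affine curve. By \ref{H-fixed} the section $\varphi$ is everywhere Hodge, and by Lemma~\ref{lemma-semiregular} the complex $E$ is semiregular. So Proposition~\ref{proposition-lifting} extends $E$ to a perfect complex on $X \times_S \Spec \bC[[t]]$, where $t$ is a local parameter at $1$.

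This complex is defined over a finitely generated $\cO(S)$-subalgebra of $\bC[[t]]$. We thus obtain a variety $U$ dominating $S$, a point $x \in U(\bC)$ over $1$, and a perfect complex on $X_U$ whose fiber at $x$ is $E$. Joining $x$ to a point that does not lie over $1$, we may assume that $U$ is a smooth curve. Then $U$ is open in a smooth curve $S'$ that is finite and surjective over $S$. As $X_{S'}$ is smooth, the complex extends to a perfect complex $G$ on $X_{S'}$.

The class of $G$ and the pullback of $\varphi$ are sections of the local system $\Ktop(X_{S'}/S')$. They agree at $x$, and hence everywhere. So if $s' \in S'(\bC)$ lies over $s$, then $\varphi_s$ is the class of $G_{s'} \in \Dperf(X_s)$. Since $\varphi_s$ lies in the summand $\tH(\cD_s,\bZ)$, it is also the class of the projection of $G_{s'}$ to $\cD_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-IHC}]
Let $\varphi$ be the section with $\varphi_0 = v$. Pull back to a smooth curve through $0$ and $1$, and then to the cover provided by Theorem~\ref{theorem-generation}, lifting both points each time. By \ref{H-fixed}, the invariant class $\varphi_1$ is Hodge. So it is an integral combination of invariant classes of simple twisted sheaves. Each of these extends to a section of $\tH(\cD/S,\bZ)$, and $\varphi$ is the same combination of those sections. By Theorem~\ref{theorem-VHC} their values at $0$ are algebraic, and therefore so is $v$. The last assertion of the theorem follows at once.
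\end{proof}

\begin{remark}
Apply Theorem~\ref{theorem-IHC}, over a finite cover, to the plane of Lemma~\ref{lemma-plane}. It follows that if one fiber of a family of CY2 categories is a twisted K3 or abelian surface, then every fiber carries a positive definite rank $2$ lattice of algebraic classes. The existence of an algebraic class of positive square in this situation was anticipated in \cite[Remark 8.3]{Per22}.
\end{remark}

\end{document}
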